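\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,cite}

\def\g{{\mathfrak g}}
\def\h{{\mathfrak h}}
\def\fk{{\mathfrak k}}
\def\p{{\mathfrak p}}
\def\fa{{\mathfrak a}}
\def\n{{\mathfrak n}}
\def\q{{\mathfrak q}}
\def\s{{\mathfrak s}}
\def\fv{{\mathfrak v}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\gr{\mathop{\rm gr}\nolimits}
\def\tr{\mathop{\rm tr}\nolimits}
\def\Ad{\mathop{\rm Ad}\nolimits}
\def\ad{\mathop{\rm ad}\nolimits}
\def\pf{\noindent{\bf Proof:} }
\def\epf{$\blacksquare$ \medskip}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}

\begin{document}

\begin{center}
{\large\bf Characteristic identities and the failure of Casselman's automatic continuity conjecture for real spherical subgroups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
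We use characteristic identities to disprove Casselman's automatic continuity and comparison conjectures for real spherical subgroups. Every linear simple Lie group of real rank at least two has a real spherical subgroup and an irreducible unitary representation for which both statements fail, whichever maximal compact subgroup is used. We also prove the automatic continuity conjecture in real rank one, so the restriction on the rank is sharp.
\end{abstract}

\section{Introduction}

Since the work of Harish-Chandra, a representation of a real reductive group $G$ has been studied through its module $V$ of vectors that are finite under a maximal compact subgroup $K$. Casselman \cite{Cas} and Wallach \cite{Wal} showed that $V$ determines a canonical smooth representation $V^\infty$. In harmonic analysis on $G/H$, in branching problems and in the theory of automorphic periods, one needs the continuous functionals on $V^\infty$ that are invariant under a subgroup $H$. Algebraic methods produce instead the functionals on $V$ that are invariant under its Lie algebra $\h$. It is therefore important to know when the two coincide.

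The natural setting is that of {\em real spherical} subgroups, those with an open orbit on $G/P$ for a minimal parabolic subgroup $P$. For such subgroups the multiplicities are finite \cite{KO,KS}. Aizenbud, Gourevitch, Kr\"otz and Liu \cite{AGKL} discuss two conjectures in this setting, which they attribute to Casselman. The {\em automatic continuity conjecture} says that every $\h$-invariant functional on $V$ extends continuously to $V^\infty$. The {\em comparison conjecture} says that $V$ and $V^\infty$ have the same $\h$-homology, and in particular that $V/\h V\to V^\infty/\h V^\infty$ is bijective. Bernstein and Kr\"otz \cite[Problem 11.3(a)]{BK} ask whether automatic continuity is equivalent to the existence of an open orbit. These statements depend on the position of $K$ relative to $H$. We read them in their weakest form, in which $K$ may be chosen to suit $H$.

Automatic continuity was proved by Casselman for the nilradical of $P$ (see \cite[Theorem 11.4]{BK}), and by van den Ban, Brylinski and Delorme for symmetric subgroups \cite{BD,BrD}. Comparison in all degrees is known for the nilradical of $P$ \cite{HT,LLY}, and its version for nilradicals of other parabolic subgroups has recently been obtained by Xiao and Yu \cite{XY}. Further cases arising from branching problems are treated by Frahm and {\O}rsted \cite{FO} and by Li \cite{Li}. It is classical that functionals transforming by a {\em nondegenerate character} of the nilradical need not be continuous \cite{Kos78,GW}. The conjectures exclude such characters, but this phenomenon is the origin of our examples.

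Our method bears a resemblance to the work of Gould, Isaac and Werry \cite{GIW} on $gl(m|n)$, which builds on that of Bracken and Green \cite{BG,Green}. Those authors avoid unwieldy recursions in the enveloping algebra by using the roots of a characteristic identity, operators which shift a label by one unit, and sum rules over the roots. The invariant functionals we consider also solve an unwieldy recursion, and we count them with three analogous tools. A shift operator reduces the count to the number of nonzero roots of a characteristic identity. A sum rule then shows that no position of $K$ makes this number small enough.

We obtain two results:
\begin{enumerate}
\item Let $G$ be simple of real rank at least two, with restricted Weyl group $W$. There are a solvable real spherical subgroup $H$ and an irreducible unitary representation whose continuous invariant functionals form a space of dimension at most $2$. Its algebraic invariant functionals form a space of dimension at least $3$ for {\em every} $K$, and of dimension $|W|$ for generic $K$ (Theorem \ref{main}).
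\item If $G$ has real rank one, the automatic continuity conjecture holds for all real spherical subgroups, reductive or not (Theorem \ref{rankone}).
\end{enumerate}
To our knowledge, no real spherical subgroup was previously known to violate automatic continuity for every $K$.

Section \ref{pp} fixes notation and introduces the subgroups. The characteristic identity and its sum rule are derived in Section \ref{ci}. Section \ref{so} relates the roots to invariant functionals, and Section \ref{cr} counts the roots. The two theorems are proved in Sections \ref{fail} and \ref{r1}. Appendix A exhibits a discontinuous functional in closed form, and Appendix B treats the other implication in the question of Bernstein and Kr\"otz.

\section{Preliminaries}\label{pp}

Let $G$ be a connected semisimple group of real matrices, stable under transposition. Let $\g=\fk\oplus\p$ be the decomposition into antisymmetric and symmetric matrices, and put $(X,Y)=\tr XY$. We fix an Iwasawa decomposition $G=KAN$, with minimal parabolic subgroup $P=MAN$, and identify $\fa$ with its dual. The simple restricted roots are $\alpha_1,\ldots,\alpha_r$. Let $\rho$ be half the sum of the indivisible positive roots, taken {\em without} multiplicities, and define $t\in\fa$ by the first of the relations
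$$
(t,\alpha_j)=1,\qquad (2\rho,\alpha_j)=|\alpha_j|^2\qquad(1\leq j\leq r).
$$

All subgroups $H$ are identity components of real algebraic subgroups. A Harish-Chandra module is a finitely generated admissible $(\g,K)$-module $V$. A functional on $V$ is called continuous if it extends continuously to $V^\infty$. We use the Casselman--Wallach theorem \cite{Cas,Wal,BK} in the following form: every $(\g,K)$-map from $V$ to a smooth Fr\'echet representation of moderate growth extends continuously to $V^\infty$.

Choose nonzero root vectors $e_j\in\g_{\alpha_j}$ and set
$$
y_j=e_j+e_j^T,\qquad y=\sum_{j=1}^r y_j,\qquad q_j=|y_j|^2/|\alpha_j|^2>0.
$$
The form $\psi(X)=(y,X)$ is a character of $\n$ which is nonzero on every simple root space. Write $\n_y$ for its kernel, and choose $x\in\g_{\alpha_1}$ with $\psi(x)=1$, so that $[t,x]=x$. For $b\in\R$ we define
\begin{equation}
\h(y,b)=\R(t+bx)\oplus\n_y=\Ad(\exp(-bx))\,\h(y,0).\label{hyb}
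\end{equation}
Until the end of Section \ref{fail}, $H$ denotes the connected group with Lie algebra $\h(y,0)$.

\begin{lemma}\label{orbits}
$H$ has finitely many orbits on $G/P$. Exactly two are open, and each of the others contains a point $wP$ with $w\in W$.
\end{lemma}

\pf Let $N_y=\exp\n_y$. If $w$ is not the longest element $w_0$, the stabiliser of $wP$ in $\n$ contains a simple root space. Since $\psi$ is nonzero there, $N_y$ is transitive on the Bruhat cell $NwP/P$. The open cell is a copy of $N$, its quotient by $N_y$ is $\R$, and $\exp\R t$ acts on this line by positive dilations. The two half-lines give open orbits, and the origin gives the orbit of $w_0P$. \epf

Thus $H$ is real spherical. Every maximal compact subgroup of $G$ has the form $gKg^{-1}$ with $g\in AN$. The pair $(H,gKg^{-1})$ is conjugate to $(g^{-1}Hg,K)$, and the family (\ref{hyb}) is stable under $\Ad(AN)$. We may therefore treat all maximal compact subgroups at once by keeping $K$ fixed and allowing arbitrary $y$ and $b$.

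For $\lambda\in\fa$, let $\pi_\lambda$ be the smooth representation unitarily induced from the character $1\otimes e^{i\lambda}\otimes1$ of $P$. It is the space of smooth vectors of a unitary representation, which is irreducible by Kostant's theorem \cite{Kos69}. In Sections \ref{ci}--\ref{fail}, $V$ is its Harish-Chandra module and $v_0$ is a nonzero $K$-fixed vector.

\section{Characteristic identities}\label{ci}

Let $p_1,\ldots,p_r$ be homogeneous generators of $\C[\p]^K\cong\C[\fa]^W$, and filter $V$ by $V_n=U_n(\g)v_0$. The symmetrisation of $p_j$ acts on $v_0$ by a scalar, so we have a surjection
\begin{equation}
\C[\p]/(p_1,\ldots,p_r)\longrightarrow\gr V.\label{grV}
\end{equation}
By Kostant and Rallis \cite{KR}, the left side has the same $K$-multiplicities as the functions on $K/M$. So does $V$, and hence (\ref{grV}) is bijective.

The linear forms on $\p$ given by a basis of $\n$ cut out $\fa$. Together with the $p_j$ they form a homogeneous system of parameters for $\C[\p]$. It follows that $\gr V$ is free over $S(\n)$, with a basis of $|W|$ homogeneous elements $u_j\in S(\fa)$ representing a basis of the coinvariant algebra of $W$. Writing $d_j=\deg u_j$, we obtain the familiar decomposition (cf. \cite{CO})
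$$
V_n=\bigoplus_j U_{n-d_j}(\n)\,u_jv_0.
$$

Both $t$ and $x$ act on $B=V/\n_yV$. This is a free $\C[x]$-module on the images of the $u_jv_0$, whose linear span we call $E$. For the quotient filtration $B_n$, a comparison of dimensions gives
$$
\gr B=\gr V/\n_y\gr V=\C[\fa\oplus\R y]/(p_1,\ldots,p_r).
$$
At the point $a+\xi y$, the symbols of $x$ and $t$ take the values $\xi$ and $(t,a)$. Setting $\xi=1$ produces an algebra of dimension $|W|$,
\begin{equation}
{\cal A}=\C[\fa]\big/\big(p_1(a+y),\ldots,p_r(a+y)\big).\label{defA}
\end{equation}
The resulting map $\gr_nB\to{\cal A}$ is injective for all $n$, and bijective for $n\geq\max d_j$.

We call the points $a\in\fa_\C$ at which all $p_j(a+y)$ vanish the {\em characteristic roots}. The multiplicity $\mu(a)$ is the dimension of the local factor of ${\cal A}$ at $a$. On ${\cal A}$ we then have the characteristic identity and the trace formula
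$$
\prod_a\big(t-(t,a)\big)^{\mu(a)}=0,\qquad
\tr_{\cal A}f=\sum_a\mu(a)f(a)\quad(f\in\C[\fa]).
$$
The quadratic invariant shows that every characteristic root satisfies
\begin{equation}
(a,a)=-|y|^2,\label{conic}
\end{equation}
where the form is extended bilinearly. We shall not need to solve for the roots, thanks to the following lemma.

\begin{lemma}\label{sumrule}
We have $\mu(-a)=\mu(a)$. Moreover, every quadratic form $f$ on $\fa_\C$ satisfies
\begin{equation}
\sum_a\mu(a)f(a)=-|W|\sum_{j=1}^rq_jf(\alpha_j).\label{sum}
\end{equation}
\end{lemma}

\pf Multiply each restricted root space by $(-1)^k$, where $k$ is the coefficient of $\alpha_j$ in the root. This defines an automorphism of $\g$ which preserves $\fk$ and $\p$ and fixes $\fa$ pointwise. It therefore fixes every element of $\C[\p]^K$. Hence the polynomials $p_l(a+\sum c_jy_j)$ are even in each $c_j$. By homogeneity $p_l(-a+y)=\pm p_l(a+y)$, which proves the first assertion.

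Now replace $y$ by $\sum c_jy_j$ in (\ref{defA}), with indeterminates $c_j$. By the freeness of $\gr V$, the resulting algebra is a free graded module over $\C[c_1,\ldots,c_r]$. The trace of $f$ is thus a quadratic form in the $c_j$. Being even in each variable, it equals $\sum\kappa_jc_j^2$, where $\kappa_j$ is the trace obtained when $y$ is replaced by $y_j$.

Put $\hat\alpha_j=\alpha_j/|\alpha_j|$. The subgroup $\exp\R(e_j-e_j^T)$ of $K$ fixes $\alpha_j^\perp\subset\fa$ and rotates the plane spanned by $\alpha_j$ and $y_j$. For $a'\perp\alpha_j$ we get
$$
p_l(a'+u\hat\alpha_j+y_j)=p_l(a'+u'\hat\alpha_j)\quad\mbox{whenever}\quad u'^2=u^2+|y_j|^2.
$$
The right side is even in $u'$, so this is a polynomial identity and holds for complex arguments. The only common zero of the $p_l$ on $\fa_\C$ is the origin. The characteristic roots belonging to $y_j$ are therefore $\pm i|y_j|\hat\alpha_j$, with total multiplicity $|W|$. This gives $\kappa_j=-|W|q_jf(\alpha_j)$. \epf

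{\bf Remark:} For $G=SL(n,\R)$, the characteristic roots are the diagonals which make a symmetric tridiagonal matrix with given off-diagonal entries nilpotent. Algebras of the form (\ref{defA}) are well known from the Toda lattice and the quantum cohomology of flag manifolds \cite{GK,Kos96}.

\section{The shift operator and invariant functionals}\label{so}

Let $T$ be the operator $t+bx$ on $B$. Then
$$
V/\h(y,b)V=B/TB,
$$
and $x$ is a shift operator for $T$:
\begin{equation}
Tx=x(T+1).\label{shift}
\end{equation}
On symbols, $T$ acts as multiplication by $(t,a)+b$ in ${\cal A}$. Its number of nonzero eigenvalues there is
$$
m(y,b)=\sum_{a\,:\,(t,a)+b\neq0}\mu(a).
$$

\begin{prop}\label{index}
The space $V/\h(y,b)V$ has finite dimension, at least $m(y,b)$. If $m(y,b)=|W|$, its dimension is exactly $|W|$.
\end{prop}

\pf Write $m=m(y,b)$, and let $\nu$ be the rank of $B$ as a $\C[T]$-module. Since $TB_n\subseteq B_{n+1}$ and $\dim B_n\leq|W|(n+1)$, we have $\nu\leq|W|$. For large $n$, choose $v_1,\ldots,v_m\in B_n$ whose symbols form a basis of the sum of those local factors of ${\cal A}$ on which $(t,a)+b$ is invertible. The top degree term of a nontrivial relation $\sum f_j(T)v_j=0$ would give a linear relation among these symbols. Thus
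$$
m\leq\nu\leq|W|.
$$

The module $B$ need not be finitely generated over $\C[T]$, so its rank does not immediately control $B/TB$. It is, however, the union of the finitely generated submodules
$$
B^{(k)}=\sum_{j<k}\C[T]x^jE.
$$
Put $Q_k=B^{(k+1)}/B^{(k)}$. As $\nu$ is finite, some $Q_k$ is a torsion module, and so $T$ satisfies a nonzero polynomial identity $f(T)=0$ on $Q_k$. By (\ref{shift}), $x$ maps each $Q_l$ onto $Q_{l+1}$, and consequently
$$
f(T-j)\,Q_{k+j}=0\qquad(j\geq0).
$$
In particular $B^{(k)}$ has rank $\nu$. Choose an integer $L\geq0$ such that $f(-L-j)\neq0$ for all integers $j\geq0$. Then $T+L$ is bijective on every $Q_{k+j}$, and hence on $B/B^{(k)}$. Its kernel and cokernel on $B$ are therefore those on $B^{(k)}$. By the structure of finitely generated $\C[T]$-modules, they are finite dimensional and
$$
\dim B/(T+L)B-\dim\ker(T+L)=\nu.
$$

Finally, $x^L$ identifies the operator $T+L$ on $B$ with the operator $T$ on $x^LB$, again by (\ref{shift}). Since $B/x^LB$ is finite dimensional, we conclude that
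\begin{equation}
\dim B/TB-\dim\ker T=\nu.\label{ind}
\end{equation}
This proves the first claim. If $m=|W|$, then $\nu=|W|$ and $T$ is injective on $\gr B$, hence on $B$. \epf

Equation (\ref{ind}) is an instance of the relation between Euler characteristics and ranks of Mellin transforms found by Loeser and Sabbah \cite{LS}.

\section{Counting the characteristic roots}\label{cr}

For special $y$ and $b$ the number $m(y,b)$ can fall below $|W|$. We must show that it never falls to $2$. In this section and the next we assume:
\begin{enumerate}
\item[$(*)$] The restricted root system is either irreducible of rank $r\geq2$, or a sum of $r\geq3$ systems of rank one.
\end{enumerate}

\begin{prop}\label{three}
Under assumption $(*)$, we have $m(y,b)\geq3$ for all $y$ and all $b$.
\end{prop}

\pf If $b\neq0$, the map $a\mapsto-a$ sends the characteristic roots with $(t,a)+b=0$ to roots with $(t,a)+b\neq0$. Lemma \ref{sumrule} gives $m(y,b)\geq|W|/2\geq3$. From now on let $b=0$.

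For a sum of rank one systems, the characteristic roots are the $2^r$ vectors $i\sum_j\pm|y_j|\hat\alpha_j$, and $(t,a)=i\sum_j\pm\sqrt{q_j}$. Changing the first sign changes this value, so $m(y,0)\geq2^{r-1}\geq4$.

Now let the root system be irreducible, and suppose that $m(y,0)\leq2$. For $f(a)=(t,a)^2$ the right side of (\ref{sum}) is nonzero. Hence exactly two characteristic roots $\pm a_1$, each of multiplicity one, are not orthogonal to $t$.

{\em Rank at least three.} Put $v=\sum q_j\alpha_j$, a nonzero real vector. Applying (\ref{sum}) to $f(a)=(t,a)(u,a)$ for all $u\in\fa$ gives
$$
2(t,a_1)\,a_1=-|W|\,v.
$$
Therefore $2(t,a_1)^2=-|W|(t,v)$ and
$$
(a_1,a_1)=-\frac{|W|\,|v|^2}{2(t,v)}.
$$
On the other hand, (\ref{conic}) reads $(a_1,a_1)=-\sum q_j|\alpha_j|^2=-2(\rho,v)$. Comparing the two expressions, we find
\begin{equation}
|W|=\frac{4(t,v)(\rho,v)}{|v|^2}\leq4|t||\rho|.\label{ineq}
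\end{equation}
The right side depends only on the type of the system of indivisible roots:
$$
\begin{array}{c|c|c}
\mbox{type}&4|t||\rho|&|W|\\ \hline
A_r\ (r\geq3)&r(r+1)(r+2)/3&(r+1)!\\
B_3,\ C_3&\sqrt{1960}<45&48\\
B_r,\ C_r\ (r\geq4)&<2r(r+1)(2r+1)/3&2^rr!\\
D_r\ (r\geq4)&2r(r-1)(2r-1)/3&2^{r-1}r!\\
F_4&156\sqrt2&1152\\
E_6,\ E_7,\ E_8&312,\ 798,\ 2480&\geq51840
\end{array}
$$
Every row contradicts (\ref{ineq}).

{\em Rank two.} Here $W$ is dihedral of order $2h$, with $h\in\{3,4,6\}$. Choose an isometric complex coordinate $z$ on the real plane $\fa$ in which the positive chamber is $0<\arg z<\pi/h$. Extend $z$ and $\bar z$ to linear coordinates $z,z'$ on $\fa_\C$. We may take $p_1$ and $p_2$ to restrict to $zz'$ and $z^h+z'^h$. Then $p_2(a+y)$ is the sum of $z^h+z'^h$ and terms of degrees $h-2,h-4,\ldots$ in $a$.

Parametrise the conic (\ref{conic}) by $z=|y|u$, $z'=-|y|/u$, and put $w=u^2$. On this conic
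$$
p_2(a+y)=|y|^hu^{-h}\big(w^h+\cdots+(-1)^h\big).
$$
The zeros $w_1,\ldots,w_h$ of the polynomial in brackets have product $1$. They correspond, with multiplicities, to the pairs $\pm a$ of characteristic roots.

The unit simple roots have $z$-coordinates $i$ and $-ie^{i\pi/h}$. The sum rule (\ref{sum}) for $f=z^2$ thus becomes
$$
\sum_{k=1}^hw_k=h\,\frac{|y_1|^2+|y_2|^2e^{2\pi i/h}}{|y_1|^2+|y_2|^2},
$$
which implies
\begin{equation}
{\rm Re}\Big(e^{-i\pi/h}\sum_kw_k\Big)=h\cos(\pi/h).\label{chord}
\end{equation}
Let $\phi=\arg z(t)$, so that $0<\phi<\pi/h$. The points of the conic orthogonal to $t$ have $w=e^{2i\phi}$. By our supposition $h-1$ of the $w_k$ take this value, and the remaining one is then $e^{-2i(h-1)\phi}$. The left side of (\ref{chord}) equals
$$
\gamma(\phi)=(h-1)\cos(2\phi-\pi/h)+\cos\big(2(h-1)\phi+\pi/h\big).
$$
Now $\gamma(0)=\gamma(\pi/h)=h\cos(\pi/h)$, while
$$
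\gamma'(\phi)=-4(h-1)\sin(h\phi)\cos\big((h-2)\phi+\pi/h\big).
$$
As $h\geq3$, this derivative is negative for $0<\phi<\pi/(2h)$ and positive for $\pi/(2h)<\phi<\pi/h$. Hence $\gamma(\phi)<h\cos(\pi/h)$, contradicting (\ref{chord}). \epf

\section{Discontinuous functionals in higher rank}\label{fail}

It remains to bound the continuous functionals, whose number does not depend on $K$. We use Bruhat's theory of invariant distributions \cite{Bru,KV}, in the following form. Suppose a Lie group $H$ acts with finitely many orbits on a compact manifold, and let ${\cal L}$ be an equivariant line bundle. If the orbit of a point $z$ is relatively open in the support of an invariant continuous functional on sections of ${\cal L}$, then the stabiliser $H_z$ fixes a nonzero vector in
\begin{equation}
{\cal L}_z^*\otimes S^k({\cal N}_z)\otimes\delta\label{bruhat}
\end{equation}
for some $k\geq0$. Here ${\cal N}_z$ is the normal space to the orbit, and $\delta$ is a positive character formed from modular functions. On an open orbit, the invariant functionals on compactly supported sections form a space of dimension at most one.

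\begin{lemma}\label{two}
If $(w\lambda,t)\neq0$ for all $w\in W$, the continuous $\h$-invariant functionals on $\pi_\lambda$ form a space of dimension at most $2$.
\end{lemma}

\pf Such functionals are $H$-invariant, since $H$ is connected. By Lemma \ref{orbits}, every orbit that is not open contains a point $z=wP$, and this point is fixed by $\exp\R t\subset H$. The element $t$ has real eigenvalues on ${\cal N}_z$ and on $\delta$. On ${\cal L}_z^*$ it acts by a scalar with imaginary part $\pm(w\lambda,t)\neq0$. Thus (\ref{bruhat}) contains no invariant vector. An invariant functional is therefore determined by its restrictions to the two open orbits. \epf

Propositions \ref{index} and \ref{three} and Lemma \ref{two} combine to give the counterexamples.

\begin{thm}\label{main}
Let $G$ satisfy $(*)$, as does every simple group of real rank at least two. Let $H=\exp(\R t)N_y$, and let $\pi=\pi_\lambda$, where $(w\lambda,t)\neq0$ for all $w\in W$. Let $K'$ be any maximal compact subgroup of $G$, and $V'$ the module of $K'$-finite vectors in $\pi$. Then:
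\begin{enumerate}
\item[(i)] $H$ is real spherical, and the continuous $\h$-invariant functionals on $V'$ form a space of dimension at most $2$.
\item[(ii)] $3\leq\dim V'/\h V'<\infty$. The dimension equals $|W|$ for $K'$ in a dense open subset of $G/K$.
\item[(iii)] $V'$ has a discontinuous $\h$-invariant functional, and the natural map $V'/\h V'\to\pi/\h\pi$ is not an isomorphism.
\end{enumerate}
\end{thm}

\pf Part (i) follows from Lemmas \ref{orbits} and \ref{two}. By Section \ref{pp}, $V'/\h V'$ is isomorphic to $V/\h(y',b)V$ for some $y'$ and $b$. Propositions \ref{index} and \ref{three} give the bounds in (ii). The determinant of $(t,a)+b$ on ${\cal A}$ is monic in $b$, so it defines a nonzero real analytic function on $AN\cong G/K$. Away from its zeros we have $m(y',b)=|W|$, which completes (ii).

The first statement of (iii) follows from (i) and (ii). If the natural map were bijective, $\h\pi$ would have finite codimension in $\pi$. It is the image of the continuous map $\h\otimes\pi\to\pi$ of Fr\'echet spaces, so it would be closed by the open mapping theorem. Every invariant functional on $V'$ would then be continuous, a contradiction. \epf

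{\bf Remarks:}
\begin{enumerate}
\item The usual compatibility conditions do not help. The group $H$ has no nontrivial compact subgroup, so $K'\cap H$ is always maximal compact in $H$. The case $b=0$ covers the positions in which a Levi factor of $H$ is stable under the Cartan involution. If $G$ is split, $H$ is even spherical after complexification.
\item Requiring $H$ to be unimodular does not help either. In $G\times SL(2,\R)$, take the subalgebra spanned by $\n_y$, the strictly lower triangular matrices, and $(t,{\rm diag}(d/2,-d/2))$, where $d$ is the trace of $\ad t$ on $\n_y$. It is unimodular and real spherical, and $\pi\otimes1$ has the same invariant functionals as before.
\item The discrepancy is unbounded even for the best choice of $K'$. For $G=SL(n,\R)$, a characteristic root $a$ is a normal matrix with $a+y$ nilpotent. Sun's perturbation bound \cite{Sun} then says that the Hilbert--Schmidt norm of $a$ is at most $\sqrt n\,|y|$. Since $|t|^2=n(n^2-1)/12$ and $|y|^2=2\sum q_j$, we obtain $|(t,a)|^2\leq\frac16n^4\sum q_j$. The sum rule for $f=(t,\cdot)^2$ gives $m(y,0)\geq6\,n!/n^4$. As $m(y,b)\geq n!/2$ for $b\neq0$, it follows that $\dim V'/\h V'\geq6\,n!/n^4$ for every $K'$.
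\end{enumerate}

\section{Groups of real rank one}\label{r1}

In this section $G$ has real rank one, $H$ is any real spherical subgroup, and $V$ is any Harish-Chandra module. The quadratic Casimir identity now suffices, because $H\backslash G/K$ has dimension at most one. The geometry goes back to Kimelfeld \cite{Kim} and to Berndt and Br\"uck \cite{BB}. The passage from formal to global matrix coefficients follows the pattern of the symmetric case \cite{BD}.

Write $o$ for the base point of $G/K$, and put $K_H=K\cap H$. The normal space to the orbit $Ho$ at $o$ is $\s=\p\cap\h^\perp$. For $0\neq Y\in\p$, let $\q_Y$ be the sum of the eigenspaces of $\ad Y$ with nonnegative eigenvalues. It is the Lie algebra of the stabiliser of the endpoint of the ray $\exp(uY)o$, $u\geq0$, in the boundary $G/P$.

\begin{lemma}\label{slice}
After conjugating $H$, either $\h\supseteq\n$, or there is a $K_H$-stable subspace $\fv\subset\g$, isomorphic to $\s$ as a $K_H$-module, such that:
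\begin{enumerate}
\item[(a)] the map $H\times_{K_H}\fv\to G/K$, $(g,X)\mapsto g\exp(X)o$, is an analytic diffeomorphism;
\item[(b)] either $\dim\fv\leq1$, or $K_H$ is transitive on the unit sphere of $\fv$;
\item[(c)] $\h+\q_Y=\g$ for every nonzero $Y\in\s$.
\end{enumerate}
\end{lemma}

\pf Suppose first that $H$ is reductive. By Mostow's theorem \cite{Mos} we may assume it stable under transposition. Then $Ho$ is totally geodesic, and (a) holds with $\fv=\s$. Assume $\s\neq0$. Since $G/K$ has negative curvature, the endpoints of normal rays identify the unit normal bundle of $Ho$, equivariantly and homeomorphically, with the complement in $G/P$ of the boundary of $Ho$. This complement is dense, so it contains an open $H$-orbit. Thus $K_H$ has an open orbit on the unit sphere of $\s$, which proves (b). All orbits in the complement are then open, which proves (c).

If $H$ is not reductive, the Borel--Tits theorem \cite{BT} places it in a proper parabolic subgroup. After conjugation $H=M_HA_HN_H$, with factors contained in $M$, $A$ and $N$. Suppose $N_H\neq N$. An open orbit in the big Bruhat cell gives an open orbit of $M_HA_H$ on $N_H\backslash N$, a Euclidean space of positive dimension. A compact group has no such orbit, so $A_H=A$.

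Consequently $\n_H$ is compatible with the grading $\n=\g_\alpha\oplus\g_{2\alpha}$. Let $\fv=\fv_1\oplus\fv_2$ be its orthogonal complement for the inner product $\tr XY^T$. The map $N_H\times\fv\to N$, $(n,X)\mapsto n\exp X$, is an $M_HA$-equivariant analytic diffeomorphism. Since $G/K\cong AN$ and $K_H=M_H$, this proves (a).

If $\fv_1$ and $\fv_2$ were both nonzero, the invariant $|X_1|^2/|X_2|$ would rule out an open orbit on $\fv$. So $\fv$ lies in one root space, $A$ acts on it by dilations, and (b) follows. Every point $\exp(X)w_0P$ with $0\neq X\in\fv$ then lies in an open orbit. Finally, $\s=\{X+X^T\mid X\in\fv\}$. A computation in the copy of $sl(2,\R)$ generated by $X$ and $X^T$ shows that the ray with direction $X+X^T$ ends at $\exp(cX)w_0P$ for some $c\neq0$. This proves (c). \epf

\begin{thm}\label{rankone}
Let $G$ have real rank one and let $H$ be real spherical. There is a maximal compact subgroup $K$ such that every $\h$-invariant functional on every Harish-Chandra $(\g,K)$-module is continuous.
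\end{thm}

\pf Put $H$ in the position of Lemma \ref{slice}. If $\h\supseteq\n$, the assertion is Casselman's theorem \cite[Theorem 11.4]{BK}. We may thus assume (a)--(c).

Let $\ell$ be an $\h$-invariant functional on $V$. Choose a finite sum $V_0$ of $K$-isotypic components which generates $V$. It is stable under the Casimir element $\Omega$. For $v\in V$, let $f_v$ be the formal function at $1\in G$ with $(R_uf_v)(1)=\ell(uv)$ for $u\in U(\g)$, where $R$ is the right regular action. The $f_v$ with $v\in V_0$ form a $V_0^*$-valued formal function $f$. It is left $\h$-invariant and right $\fk$-equivariant, and it satisfies $R_\Omega f=\Omega^*f$ with a constant matrix $\Omega^*$.

{\em Convergence and continuation.} By (a), $f$ is determined by the formal series $F(X)=f(\exp X)$ on $\fv$. This series is equivariant under the connected group $K_H$. Let $\h'$ be a complement to $\fk\cap\h$ in $\h$. The elements $\exp(X')\exp(X)$, with $X'\in\h'$ small and $X\in\fv$, give coordinates on an open subset of $G/K$ and trivialise the bundle $G\times_KV_0^*$ over it. In these coordinates $f$ is independent of $X'$. The Casimir equation therefore becomes a second order system for $F$, with coefficients analytic on $\fv$ and a positive definite scalar principal symbol.

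If $\dim\fv=0$, then $F$ is a constant. If $\dim\fv=1$, the system is an ordinary differential equation without singular points, so $F$ converges and extends analytically to $\fv$. Otherwise fix a unit vector $X_0\in\fv$ and put $\Phi(u)=F(uX_0)$. By (b), equivariance expresses all angular derivatives of $F$ through the action of $\fk\cap\h$ on $V_0^*$. In polar coordinates the system becomes
$$
a_2(u)\Phi''+u^{-1}a_1(u)\Phi'+u^{-2}a_0(u)\Phi=0,
$$
where the $a_j$ are analytic on $\R$ and $a_2$ is a positive scalar. The only singular point is $u=0$, and it is a singularity of the first kind for the vector $(\Phi,u\Phi')$. The formal solution $\Phi$ therefore converges \cite[Chapter 4]{CL}, and it continues analytically to all $u>0$.

By (b), each homogeneous component of $F$ has constant norm on the unit sphere, so $F$ also converges near $0$. The formula $F(u\,kX_0)=k\Phi(u)$, for $k\in K_H$, extends it analytically to $\fv$. This is well defined because the Taylor coefficients of $\Phi$ are fixed by the stabiliser of $X_0$.

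In all cases, (a) now extends $f$ to a left $H$-invariant analytic function on $G$. We extend the remaining $f_v$ by linearity and the rule $f_{uv}=R_uf_v$. This is consistent, since an analytic function on $G$ is determined by its Taylor series at $1$. We obtain a $(\g,K)$-map $v\mapsto f_v$ from $V$ to $C^\infty(H\backslash G)$, with $f_v(1)=\ell(v)$.

{\em Growth.} If $\s=0$, then $G=HK$ and each $f_v$ is bounded. Otherwise fix a unit vector $Y\in\s$, and put $\ell_u(v)=f_v(\exp uY)$ and $V_n=U_n(\g)V_0$. Let $\n^-$ be the sum of the negative eigenspaces of $\ad Y$, so that $\g=\n^-\oplus\R Y\oplus\fk$. The symbols of $\fk$ and of $\Omega$ annihilate $\gr V$. Modulo $\fk$ and $\n^-$, the symbol of $\Omega$ is $Y^2$. Hence
\begin{equation}
V_{n+1}=\n^-V_n+V_n\qquad(n\geq1).\label{span}
\end{equation}

Take a basis $X_j$ of $\n^-$ with $[Y,X_j]=-c_jX_j$. By (c) there are $Z_j\in\q_Y$ such that $X_j+Z_j\in\h$. The elements
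$$
X_j(u)=e^{-c_ju}\Ad(\exp(-uY))(X_j+Z_j)
$$
tend to $X_j$ as $u\to\infty$, and $\ell_u$ vanishes on $X_j(u)V$. By (\ref{span}), for large $u$ every vector of $V_{n+1}$ can be written as $v+\sum X_j(u)v_j$, with $v,v_j\in V_n$ bounded independently of $u$. It follows that, for large $u$,
$$
\|\ell_u|_{V_{n+1}}\|\leq C_n\|\ell_u|_{V_n}\|\qquad(n\geq1).
$$
Since $\frac{d}{du}\ell_u(v)=\ell_u(Yv)$, Gronwall's inequality gives $\|\ell_u|_{V_1}\|=O(e^{\kappa u})$ for some $\kappa\geq0$. The same exponent then serves for every $V_n$.

By taking a nearest point on the closed orbit $Ho$ and using (b), we can write any $g\in G$ as $g'\exp(\pm uY)k$, with $g'\in H$, $k\in K$ and $0\leq u\leq{\rm dist}(o,go)$. The estimate above applies to both $Y$ and $-Y$. Therefore
$$
|f_v(g)|\leq C_v\,e^{\kappa\,{\rm dist}(o,go)}\qquad(v\in V),
$$
with $\kappa$ independent of $v$. The smooth functions on $G$ all of whose right derivatives satisfy such a bound form a smooth Fr\'echet representation of moderate growth. By the Casselman--Wallach theorem, $v\mapsto f_v$ extends continuously to $V^\infty$. Evaluation at $1$ gives the required extension of $\ell$. \epf

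For compact groups there is nothing to prove, so the two theorems decide every simple group.

\begin{cor}
A connected linear simple Lie group satisfies the automatic continuity conjecture for all its real spherical subgroups if and only if its real rank is at most one.
\end{cor}

\section{Concluding remarks}

Theorem \ref{main} disproves both conjectures for general real spherical subgroups, and answers \cite[Problem 11.3(a)]{BK} in the negative. For our subgroups the continuous functionals are limited by the two open orbits, whereas the algebraic ones are governed by the complex roots of a characteristic identity of degree $|W|$.

One may add further simple factors to both $G$ and $H$ and let them act trivially. The conjectures thus fail for every semisimple $G$ with $|W|\geq6$, while automatic continuity holds when $|W|\leq2$. We have not decided the remaining case $|W|=4$, where $G$ has two factors of rank one. Nor does this article address higher homology in rank one, or reductive subgroups in higher rank, for which the question is raised in \cite{Li}.

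\section*{Appendix A}

The following example shows that a Harish-Chandra module may carry an invariant functional although its globalisation carries none.

Let $G=SL(2,\R)^3$ act on triples $(z_1,z_2,z_3)$ by M\"obius transformations. Let $H$ be the connected subgroup acting by
$$
z_j\mapsto cz_j+u_j,\qquad c>0,\quad u_1+u_2+u_3=0.
$$
This is a subgroup of the form (\ref{hyb}). A maximal compact subgroup $K$ is the stabiliser of three points $\zeta_1,\zeta_2,\zeta_3$ of the upper half-plane ${\cal H}^+$. Number them so that $\zeta_3$ has the least imaginary part. Then $K$ is also the stabiliser of the point $\zeta=(\zeta_1,\zeta_2,\bar\zeta_3)$ in ${\cal D}={\cal H}^+\times{\cal H}^+\times{\cal H}^-$, and the coordinates of $\zeta$ have nonzero sum.

Let $V$ be the space of functionals on holomorphic $3$-forms which depend on a finite jet at $\zeta$. It is the Harish-Chandra module of a discrete series representation, a tensor product of three factors with extreme weights $\pm2$. Its algebraic dual is the space of formal $3$-forms at $\zeta$. The form
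$$
\omega=\frac{dz_1\wedge dz_2\wedge dz_3}{(z_1+z_2+z_3)^3}
$$
is $\h$-invariant and regular at $\zeta$, so it defines a nonzero invariant functional on $V$. It is the only one up to scalars, because $\h_\C$ spans the holomorphic tangent space at $\zeta$.

If this functional were continuous, its matrix coefficient with the extreme weight vector would extend the germ of $\omega$ holomorphically to $G/K={\cal D}$. That is impossible, since the hyperplane $z_1+z_2+z_3=0$ meets ${\cal D}$.

\section*{Appendix B}

For algebraic subgroups, the other implication in the question of Bernstein and Kr\"otz is true. The construction of infinitely many functionals below is a familiar one (cf. \cite{KO}).

\begin{prop}
If $H$ has no open orbit on $G/P$, then for every $K$ some Harish-Chandra module has a discontinuous $\h$-invariant functional.
\end{prop}

\pf The real points are Zariski dense in the complexification of $G/P$, so the complexified group has no open orbit either. By Rosenlicht's theorem there is a nonconstant real $H$-invariant rational function $\varphi$ on $G/P$. Let $V^\infty$ be the space of smooth densities on $G/P$. Integration over the preimages under $\varphi$ of disjoint intervals gives infinitely many linearly independent continuous invariant functionals. Hence $V/\h V$ is infinite dimensional.

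Choose $v_1,v_2,\ldots\in V$ linearly independent modulo $\h V$, and an increasing sequence of seminorms $\|\cdot\|_n$ defining the topology of $V^\infty$. There is an invariant functional with $\ell(v_n)=n(1+\|v_n\|_n)$ for all $n$. It is not bounded by a multiple of any of the seminorms. \epf

\end{document}
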